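\documentclass[preprint,number]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Theta Functions and Continued Fractions}
\author{Claude}
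\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be the moduli space of stable bundles on a curve with fixed determinant and with coprime rank $r$ and degree $d$. We prove that the $m$-th power of the theta line bundle on $M$ is very ample once $m\ge 2a+6$, where $a$ is the largest partial quotient of $d/r$. The bound involves neither the rank nor the genus. It follows from a Clifford-type inequality for the tangent spaces of Quot schemes.
\end{abstract}

\maketitle

Let $C$ be a smooth projective complex curve of genus $g\ge2$. Let $M=SU_C(r,L)$ be the moduli space of stable bundles of rank $r\ge 2$ and determinant $L$, where $d=\deg L$ is prime to $r$. It is a smooth Fano variety whose Picard group is generated by an ample line bundle $\theta$ \cite{DN}. We study the powers of $\theta$ that embed $M$ in projective space. Our main theorem bounds the required power by the continued fraction of $d/r$ alone.

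Finding the least such power is an old problem. Faltings \cite{Fa} showed that a semistable bundle has no cohomology after tensoring with a suitable second bundle, and effective results come from controlling the rank of that second bundle. For trivial determinant, $\theta$ has base points in large rank \cite{Ra}. In the coprime case one hopes for more, since $\theta$ itself is very ample when $r=2$ \cite{BV}. It is therefore natural to ask whether a fixed power suffices as $r\to\infty$.

The bounds in the literature all grow with the rank. Global generation was made effective by Le Potier \cite{LP}. His bound was improved by Popa \cite{Po} and then by Popa \& Roth \cite{PR}, who reached $m\ge [r^2/4]$. Zhang \cite{Zh} recently proved that $\theta^m$ is globally generated when $m\ge2$ and $2m+1\ge r$. A linear bound for the analogous problem about matrix semi-invariants is due to Derksen \& Makam \cite{DM}. For very ampleness, Esteves \& Popa \cite{EP} obtained $m\ge r^2+r$.

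Our bound stays constant along any sequence of slopes with bounded partial quotients, so it answers the question for such slopes. It does not answer it for all slopes at once, and we do not prove that $\theta$ itself is very ample. As in \cite{LP,Po,PR}, we reduce the problem to the dimensions of Quot schemes. The new ingredient is the estimate for these dimensions.

\subsection*{Sketch of the Argument}

Write $\|x\|$ for the distance from $x$ to the nearest integer, and set
\[
A=A(d/r):=\max_{0<b<r}\ \frac{1}{b\,\|bd/r\|},\qquad K:=2A+1 .
\]
If $d/r=[a_0;a_1,\dots,a_n]$ and $a=\max(a_1,\dots,a_n)$, then $A\le a+2$ (Lemma~\ref{cf}).

\begin{maintheorem}
The line bundle $\theta^m$ on $SU_C(r,L)$ is globally generated for $m\ge K$ and very ample for $m>K$. In particular, it is globally generated for $m\ge 2a+5$ and very ample for $m\ge 2a+6$.
\end{maintheorem}

Given $E\in M$, we must find a bundle $F$ of rank $mr$ with $\Hom(F,E)=\Ext^1(F,E)=0$. A subsheaf $J\subset E$ has a Segre invariant $s=d\rk J-r\deg J$. Surjecting onto $J$ imposes at least $ms+1$ conditions on $F$, so it suffices to show that $J$ moves in a family of dimension at most $Ks$. The classical estimates \cite{MS,PR} contain a term $\rk J\cdot(r-\rk J)$, which is too large when $s$ is small. We bound the tangent space $\Hom(J,E/J)$ in three steps.
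\begin{enumerate}
\item We cut $J$ and $E/J$ into pieces $I$ and $Q$, with slopes on opposite sides of $d/r$, until every nonzero map $I\to Q$ has maximal rank. The Segre invariant is additive in this process.
\item We probe such a pair with an auxiliary general bundle $P$. By induction, $P$ has two independent surjections onto $I$ as soon as $\rk P>K\rk I$.
\item These surjections place two independent copies of $\Hom(I,Q)$ in a space whose dimension is given by Riemann--Roch. This halves the inductive constant, at an additive cost controlled by $A$, and so the induction closes.
\end{enumerate}

\subsection*{Some Consequences}

If $d$ and $r$ are consecutive Fibonacci numbers, we may take $a=1$. Thus $\theta^7$ is globally generated and $\theta^8$ is very ample, for every such rank and every curve.

By work of Bourgain \& Kontorovich \cite{BK}, as sharpened by Huang \cite{Hu}, a set of integers $r$ of density one admits a numerator $d$ with $a\le5$. For these pairs, $\theta^{16}$ is very ample.

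For a typical degree, a power of order $\log r$ suffices when $r$ is prime (Proposition~\ref{typical}). Finally, $A\le r$ always, so $\theta^m$ is very ample for $m\ge 2r+2$ in every coprime degree.

\subsection*{Plan of the Paper}

Section~\ref{heights} sets up the numerical invariants and the cutting procedure.

Section~\ref{maps} collects two facts about maps from a varying bundle to a fixed one.

Section~\ref{estimate} proves the dimension estimate.

Section~\ref{embedding} deduces the main theorem.

Section~\ref{towards} discusses the degrees with large partial quotients.

\section{Heights of Sheaves}\label{heights}

Here we attach a height to each sheaf and single out the pairs of bundles to which the dimension estimate will be reduced.

\subsection{Numerical Invariants}

\begin{notation}
Sheaves are coherent sheaves on $C$, and $\omega$ is the canonical bundle. We write $\hom=\dim\Hom$ and $\chi(X,Y)=\hom(X,Y)-\dim\Ext^1(X,Y)$. The {\it height} of a sheaf and the {\it pairing} of two sheaves are
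\[
h(X)=r\deg X-d\rk X,\qquad \pair XY=\rk X\deg Y-\rk Y\deg X .
\]
\end{notation}

Both are additive in exact sequences, and they are related by
\begin{equation}\label{pairing}
r\pair XY=\rk X\cdot h(Y)-\rk Y\cdot h(X).
\end{equation}
Riemann--Roch reads $\chi(X,Y)=\pair XY+(1-g)\rk X\rk Y$. For $\rk X>0$ it gives the identity
\begin{equation}\label{transfer}
\chi(F,Y)=\frac{\rk Y}{\rk X}\,\chi(F,X)+\frac{\rk F}{\rk X}\,\pair XY .
\end{equation}

A nonzero torsion sheaf has positive height. Since $\gcd(r,d)=1$, {\it no nonzero sheaf of rank less than $r$ has height zero}. The constant $A$ makes this quantitative.

\begin{lemma}\label{cf}
\begin{enumerate}
\item If $0<\rk X<r$ and $c=\gcd(\rk X,\deg X)$, then
\[
\rk X\cdot|h(X)|\ge c^2r/A .
\]
\item We have $A(-d/r)=A(d/r)$, $A\le r$ and $A\le a+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $b=\rk X/c$. Then $|h(X)|\ge cr\|bd/r\|\ge cr/(Ab)$.

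The first two claims in (2) are clear. For the third, let $q_0,\dots,q_n=r$ be the denominators of the convergents of $d/r$. Given $0<b<r$, choose $j$ with $q_j\le b<q_{j+1}$. The best approximation property of convergents \cite{Kh} gives
\[
\|bd/r\|\ge \frac1{q_j+q_{j+1}}\ge\frac1{(a+2)q_j}\ge\frac1{(a+2)b}.\qedhere
\]
\end{proof}

\subsection{Positive and Negative Sheaves}

\begin{definition}
A sheaf of rank less than $r$ is {\it negative} if all its nonzero subsheaves have negative height. It is {\it positive} if all its nonzero quotients have positive height.
\end{definition}

\begin{remark}\label{easy}
We will use the following observations freely.
\begin{enumerate}
\item Negative sheaves are locally free. Subsheaves of negative sheaves are negative, and quotients of positive sheaves are positive.
\item If $I$ is negative and $Q$ is positive, then $\pair IQ\ge0$ by \eqref{pairing}. The inequality is strict when both sheaves are nonzero.
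\item For a vector bundle, the conditions need only be tested on subbundles and quotient bundles, because torsion has positive height. Hence dualizing, while replacing $d$ by $-d$, exchanges positive and negative bundles.
\item If $X$ is a bundle and $Y$ is a torsion sheaf, then $\hom(X,Y)=\pair XY$.
\end{enumerate}
\end{remark}

\begin{ex}\label{stable}
Let $E$ be stable of rank $r$ and degree $d$, and let $J\subset E$ have rank strictly between $0$ and $r$. Then $J$ is negative and $E/J$ is positive. The number $\pair J{E/J}=\pair JE=-h(J)$ is the Segre invariant of $J$.
\end{ex}

\subsection{Minimal Pairs}

\begin{definition}
Let $I$ be a nonzero negative bundle and $Q$ a nonzero positive bundle. The pair $(I,Q)$ is {\it minimal} if
\begin{enumerate}
\item every nonzero proper subbundle of $Q$ has negative height, and
\item every nonzero proper quotient bundle of $I$ has positive height.
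\end{enumerate}
\end{definition}

\begin{lemma}\label{cut}
If $(I,Q)$ is not minimal, then either $Q$ is an extension of two nonzero positive bundles, or $I$ is an extension of two nonzero negative bundles.
\end{lemma}

\begin{proof}
Suppose that condition (1) fails. Since height zero does not occur, $Q$ has a proper subbundle of positive height. Choose one, $Q'$, of least rank. The nonzero proper subbundles of $Q'$ have negative height, so its nonzero quotient bundles have height at least $h(Q')>0$. Thus $Q'$ is positive, and so is $Q/Q'$. The other case is dual.
\end{proof}

\begin{lemma}\label{minimal}
Let $(I,Q)$ be a minimal pair.
\begin{enumerate}
\item For every subsheaf $0\ne J\subset I$, the sheaf $J$ is negative and $I/J$ is positive.
\item Every endomorphism of $I$ is a scalar.
\item If $\rk I\le\rk Q$, every nonzero map $I\to Q$ is injective as a map of sheaves.
\end{enumerate}
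\end{lemma}

\begin{proof}
Modulo its torsion, a quotient of $I/J$ is either zero or a proper quotient bundle of $I$. This gives (1). Proper quotient bundles of $I$ have slope greater than $d/r$, which exceeds the slope of $I$. So $I$ is stable, and (2) follows.

For (3), suppose that a nonzero map $I\to Q$ is not injective. Its image is then a proper quotient bundle of $I$, so it has positive height and rank less than $\rk Q$. Its saturation is a proper subbundle of $Q$ of positive height, which is impossible.
\end{proof}

\section{Geometry of the Stack of Maps}\label{maps}

The two tools in this section are standard. The first is the dimension count of \cite{LP,Po}, and the second is familiar from \cite{Fa} and, for quivers, from \cite{Sc}. We prove them in the form that we need.

\begin{notation}
The stack $\Bun_{R,D}$ of bundles $F$ of rank $R$ and degree $D$ is smooth and irreducible, of dimension $-\chi(F,F)$. We let $\mB$ be any nonempty open substack of finite type. A {\it general} bundle is one in a suitable dense open substack. Throughout this section, $X$ is a fixed vector bundle.
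\end{notation}

\subsection{Stratification by the Image}

Consider the stack of pairs $(F,f)$ with $F\in\mB$ and $0\neq f\in\Hom(F,X)$. We stratify it by the {\it type} $\tau=(\rk J,\deg J)$ of the image $J=f(F)$, and call the reduced strata $\mZ_\tau$. Only finitely many types occur, because $J$ is both a subsheaf of $X$ and a quotient of a member of a bounded family. Let $t_\tau$ be the largest value of $\hom(J,X/J)$ among subsheaves $J\subset X$ of type $\tau$.

\begin{proposition}\label{strata}
We have $\dim\mZ_\tau\le\dim\mB+\chi(F,J)+t_\tau$. Every nonempty fiber of $\mZ_\tau\to\mB$ has positive dimension.
\end{proposition}

\begin{proof}
Taking the image defines a morphism from $\mZ_\tau$ to the Quot scheme of subsheaves of type $\tau$. That scheme has tangent spaces $\Hom(J,X/J)$, so its dimension is at most $t_\tau$.

The fiber over $J$ is, up to nilpotents, an open substack of the stack of extensions
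\[
0\to N\to F\to J\to0,
\]
in which $N$ varies among bundles of a fixed rank and degree. The bundle $N$ contributes $-\chi(N,N)$ to the dimension. For fixed $N$, the extensions form the stack $[\Ext^1(J,N)/\Hom(J,N)]$, of dimension $-\chi(J,N)$. The sum is $-\chi(F,N)=\dim\mB+\chi(F,J)$.

The last claim holds because $f$ can be rescaled.
\end{proof}

\subsection{First-Order Deformations}

\begin{lemma}\label{petri}
Let $\mS\subset\mB$ be a smooth locally closed substack on which $\hom(F,X)$ is constant. Let $F\in\mS$, and let $\xi\in\Ext^1(F,F)$ be tangent to $\mS$. Then $f\circ\xi=0$ in $\Ext^1(F,X)$ for every $f\in\Hom(F,X)$.
\end{lemma}

\begin{proof}
Locally on $\mS$, the complex $R\Hom(F,X)$ is a map between two vector bundles. This map has constant rank and $\mS$ is reduced, so its kernel is a subbundle whose formation commutes with base change. Hence $f$ extends to the first-order deformation $\xi$. The obstruction to such an extension is $f\circ\xi$.
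\end{proof}

\begin{corollary}\label{generated}
Let $F$ be general. If the evaluation map $\Hom(F,X)\otimes F\to X$ is surjective, then $\Ext^1(F,X)=0$.
\end{corollary}

\begin{proof}
The induced map $\Hom(F,X)\otimes\Ext^1(F,F)\to\Ext^1(F,X)$ is surjective, because $C$ is a curve. It is also zero, by Lemma~\ref{petri} applied to the open substack where $\hom(F,X)$ is least.
\end{proof}

\section{The Dimension Estimate}\label{estimate}

We now prove the inequality on which everything else rests.

\begin{theorem}\label{clifford}
If $I$ is negative and $Q$ is positive, then $\hom(I,Q)\le K\pair IQ$.
\end{theorem}

\begin{proof}[Reduction to minimal pairs]
We argue by induction on $\rk I+\rk Q$, treating $d$ and $-d$ together. The left side of the inequality is subadditive in exact sequences in either variable, and the right side is additive. By Remark~\ref{easy}(4), we may therefore remove the torsion of $Q$ and assume that $I$ and $Q$ are nonzero bundles. By Lemma~\ref{cut} and the inductive hypothesis, we may assume that $(I,Q)$ is minimal. Passing to $(Q^\vee,I^\vee)$ and $-d$ changes neither side, so we may also assume that $\rk I\le\rk Q$. The next two subsections treat this case.
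\end{proof}

\begin{notation}
For the rest of the proof, put
\[
i=\rk I,\quad q=\rk Q,\quad \delta=\pair IQ,\quad T=\Hom(I,Q),
\]
and let $c=\gcd(i,\deg I)$ and $e=\max(2,c)$.
\end{notation}

By \eqref{pairing} and Lemma~\ref{cf}(1), we have $\delta\ge q|h(I)|/r\ge c^2q/(Ai)$. Since $e\le 2c^2$, this yields
\begin{equation}\label{ratio}
eq/i\le 2A\delta .
\end{equation}
This is the only place where the value of $A$ is used.

\subsection{The Auxiliary Bundle}

For a bundle $P$ of rank $R$ and degree $D$,
\[
\chi(P,I)=R\big(\deg I+(1-g)i\big)-iD .
\]
Since $c$ divides $e$, the equation $\chi(P,I)=e$ has integer solutions $(R,D)$. The values of $R$ that occur fill a residue class modulo $i/c$. We choose a solution with
\begin{equation}\label{rankP}
Ki<R\le (K+1)i .
\end{equation}

\begin{lemma}\label{probe}
A general $P\in\Bun_{R,D}$ admits two surjections $f,f':P\to I$ which are not proportional.
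\end{lemma}

\begin{proof}
Let $J\subset I$ be a nonzero proper subsheaf. By Lemma~\ref{minimal}(1), the inductive hypothesis applies to the pair $(J,I/J)$, whose total rank is $i<i+q$. Thus $\hom(J,I/J)\le K\pair JI$, and $\pair JI>0$.

Apply Proposition~\ref{strata} with $X=I$, and compute $\chi(P,J)$ from \eqref{transfer}. For general $P$, the maps whose image has the type of $J$ form a set of dimension at most
\[
\chi(P,J)+K\pair JI=\frac{\rk J}{i}\,e-\Big(\frac Ri-K\Big)\pair JI<e .
\]
There are finitely many types, so the non-surjective maps form a subset of $\Hom(P,I)$ of dimension less than $e$. On the other hand, $\hom(P,I)\ge e\ge2$. Two general elements of $\Hom(P,I)$ therefore have the required properties.
\end{proof}

\subsection{Two Copies of $T$}

Let $Q_0\subset Q$ be the image of the evaluation map $T\otimes I\to Q$. We take $P$ general enough for Lemma~\ref{probe}, and also for Corollary~\ref{generated} with $X=Q_0$.

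\begin{lemma}\label{double}
The map $T\oplus T\to\Hom(P,Q_0)$ given by $(u,u')\mapsto uf-u'f'$ is injective.
\end{lemma}

\begin{proof}
Suppose that $uf=u'f'$. Since $f$ and $f'$ are surjective, $u$ and $u'$ have the same image. If this image is nonzero, both maps are injective by Lemma~\ref{minimal}(3). They then differ by an automorphism of $I$, so $u'=\lambda u$ for a scalar $\lambda$, by Lemma~\ref{minimal}(2). Cancelling $u$ gives $f=\lambda f'$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{clifford}]
The maps $uf$, for $u\in T$, generate $Q_0$. Corollary~\ref{generated} therefore gives $\Ext^1(P,Q_0)=0$. Since $Q/Q_0$ is positive,
\[
\pair I{Q_0}=\delta-\pair I{Q/Q_0}\le\delta .
\]
Combining Lemma~\ref{double} with \eqref{transfer}, \eqref{ratio} and \eqref{rankP}, we obtain
\begin{align*}
2\dim T\le\chi(P,Q_0)&=\frac{\rk Q_0}{i}\,e+\frac Ri\pair I{Q_0}\\
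&\le 2A\delta+(K+1)\delta=2K\delta .\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{quot}
Let $E$ be stable of rank $r$ and degree $d$. For every subsheaf $J\subset E$,
\[
\hom(J,E/J)\le K\pair JE .
\]
\end{corollary}

\begin{proof}
Use Example~\ref{stable} if $0<\rk J<r$, and Remark~\ref{easy}(4) if $\rk J=r$.
\end{proof}

\section{The Embedding Theorem}\label{embedding}

We can now prove the main theorem. Fix $m\ge K$, and let $F$ denote a bundle of rank $mr$ and degree $m(d-r(g-1))$, so that $\chi(F,E)=0$ for all $E\in M$. By \cite{DN}, the determinant of $R\Hom(F,-)$ defines a section
\[
\theta_F\in H^0(M,\theta^m),
\]
which vanishes at $E$ exactly when $\Hom(F,E)\neq0$. We will show that these sections already suffice.

\subsection{Base Points}

Fix $E\in M$, and apply Proposition~\ref{strata} with $X=E$. By \eqref{transfer}, we have $\chi(F,J)=-m\pair JE$. Corollary~\ref{quot} then gives
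\begin{equation}\label{dimZ}
\dim\mZ_\tau\le\dim\mB-(m-K)\pair JE .
\end{equation}
Here $\pair JE\ge0$, with equality only for $J=E$. The nonempty fibers of $\mZ_\tau\to\mB$ have positive dimension, so no stratum dominates $\mB$. Hence $\theta_F(E)\ne0$ for general $F$, and $\theta^m$ is globally generated.

\subsection{The Divisor $\Theta_E$}

From now on, $m>K$. Let $\Theta_E\subset\mB$ be the divisor cut out by the determinant of $R\Hom(-,E)$. We choose $\mB$ to contain a bundle of the form $E\oplus N$, so that $\Theta_E$ is nonempty. Serre duality identifies $\Ext^1(F,E)^\vee$ with $\Hom(E,F\otimes\omega)$. It also identifies the cotangent space $\Ext^1(F,F)^\vee$ with $\Hom(F,F\otimes\omega)$.

\begin{proposition}\label{divisor}
Let $F$ be a general point of any component of $\Theta_E$.
\begin{enumerate}
\item $\Hom(F,E)$ is spanned by a single map $f$, which is surjective.
\item $\Hom(E,F\otimes\omega)$ is spanned by a single map $\psi$, which is injective.
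\item $\Theta_E$ is smooth at $F$, with conormal line spanned by $\psi f$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $J\neq E$, \eqref{dimZ} gives $\dim\mZ_\tau\le\dim\mB-1$. The image of such a stratum has codimension at least two in $\mB$, so every nonzero map $F\to E$ is surjective. The stratum of surjections has dimension at most $\dim\mB$, so its fiber over a general point of a divisor has dimension at most one. This proves (1).

Part (2) is part (1) for the bundles $(F\otimes\omega)^\vee$ and $E^\vee$.

By (1) and (2), the complex $R\Hom(-,E)$ is represented near $F$ by a $1\times1$ matrix, whose entry is a local equation for $\Theta_E$. Its derivative in the direction $\xi$ is the obstruction $f\circ\xi$ (compare \cite{La}). Under Serre duality, this derivative is the covector $\psi f$, which is nonzero.
\end{proof}

\subsection{Points and Tangent Vectors}

\begin{lemma}
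Let $E'\in M$ be a point other than $E$. Then some $\theta_F$ vanishes at $E$ but not at $E'$.
\end{lemma}

\begin{proof}
Otherwise, a component of $\Theta_E$ is also a component of $\Theta_{E'}$. At a general point $F$ of it, Proposition~\ref{divisor} provides maps $f,\psi$ for $E$ and $f',\psi'$ for $E'$. The two conormal lines agree, so $\psi f$ and $\psi'f'$ are proportional. Since $\psi$ and $\psi'$ are injective, $\ker f=\ker f'$. Since $f$ and $f'$ are surjective, $E\simeq E'$, a contradiction.
\end{proof}

\begin{lemma}
Let $\eta$ be a nonzero tangent vector to $M$ at $E$. Then some $\theta_F$ vanishes at $E$ and has nonzero derivative along $\eta$.
\end{lemma}

\begin{proof}
The vector $\eta\in\Ext^1(E,E)$ defines a non-split extension
\[
0\to E\xrightarrow{\ \iota\ }\widetilde E\xrightarrow{\ \pi\ }E\to0 .
\]
Let $F$, $f$ and $\psi$ be as in Proposition~\ref{divisor}. Up to a nonzero scalar, the derivative of $\theta_F$ along $\eta$ is $\eta\circ f\in\Ext^1(F,E)$. Suppose that it vanishes for all such $F$.

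Then $f$ lifts to a map $\tilde f:F\to\widetilde E$, so $\hom(F,\widetilde E)=2$ on a dense open substack of $\Theta_E$. Since $\chi(F,\widetilde E)=0$, we also have $\hom(\widetilde E,F\otimes\omega)=2$. Hence $\psi=\tilde\psi\iota$ for some map $\tilde\psi:\widetilde E\to F\otimes\omega$.

Apply Lemma~\ref{petri} with $X=\widetilde E$. It shows that the covector $\tilde\psi\tilde f$ is conormal to $\Theta_E$. Thus $\tilde\psi\tilde f=\lambda\psi f$ for a scalar $\lambda$.

Now put $N=\ker f$. The map $\tilde f$ sends $N$ into $\iota(E)$, on which $\tilde\psi$ is injective, and $\tilde\psi\tilde f(N)=0$. Therefore $\tilde f(N)=0$. So $\tilde f$ factors through $F/N=E$ and splits $\pi$, a contradiction.
\end{proof}

The sections of $\theta^m$ thus separate points and tangent vectors of the projective variety $M$. This completes the proof of the main theorem. \qed

\section{Towards a Bound for All Degrees}\label{towards}

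We close by measuring how often $A$ is large, and by showing what stops our method in that case.

\subsection{Typical Degrees}

\begin{proposition}\label{typical}
For $B>0$, at most $2r(1+\log r)/B$ of the residues $d\in(\Z/r)^\times$ satisfy $A(d/r)>B$. For all the others, $\theta^m$ is very ample when $m>2B+1$.
\end{proposition}

\begin{proof}
If $A(d/r)>B$, then $bd\equiv t \pmod r$ for some integers with $0<b<r$ and $0<|t|<r/(bB)$. Fix $b$ and put $\gamma=\gcd(b,r)$. The integer $t$ is a multiple of $\gamma$, so it takes at most $2r/(bB\gamma)$ values. Each of these allows $\gamma$ residues $d$. Now sum over $b$.
\end{proof}

\subsection{Large Partial Quotients}

The constant in Corollary~\ref{quot} has the right order of growth in $A$.

\begin{ex}
Take $d=1$, so that $A=r$, and assume that $g\ge r-1$. Since $\Ext^1(L,\mO)$ has dimension $g$, there is an extension
\[
0\to\mO^{\oplus(r-1)}\to E\to L\to0
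\]
whose $r-1$ classes are linearly independent. A proper subbundle of positive degree would surject onto $L$, with kernel a proper trivial summand of $\mO^{\oplus(r-1)}$. That would give a linear relation among the classes, so $E$ is stable. For $J=\mO$ we have $\pair JE=1$, while $\hom(J,E/J)\ge r-2$.
\end{ex}

The large family of subsheaves in this example consists of mutually isomorphic bundles, so a general $F$ maps to none of them. The count in Proposition~\ref{strata} cannot see this. A bound valid for all coprime degrees at once would have to discount such families, and we leave that problem open.

\begin{thebibliography}{99}

\bibitem{BK} J.~Bourgain, A.~Kontorovich, On Zaremba's conjecture, Ann. of Math. 180 (2014).

\bibitem{BV} S.~Brivio, A.~Verra, On the theta divisor of $SU(2,1)$, Internat. J. Math. 10 (1999).

\bibitem{DM} H.~Derksen, V.~Makam, Polynomial degree bounds for matrix semi-invariants, Adv. Math. 310 (2017).

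\bibitem{DN} J.-M.~Drezet, M.~S.~Narasimhan, Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques, Invent. Math. 97 (1989).

\bibitem{EP} E.~Esteves, M.~Popa, Effective very ampleness for generalized theta divisors, Duke Math. J. 123 (2004).

\bibitem{Fa} G.~Faltings, Stable $G$-bundles and projective connections, J. Algebraic Geom. 2 (1993).

\bibitem{Hu} S.~Huang, An improvement to Zaremba's conjecture, Geom. Funct. Anal. 25 (2015).

\bibitem{Kh} A.~Ya.~Khinchin, Continued Fractions, University of Chicago Press, 1964.

\bibitem{La} Y.~Laszlo, Un th\'eor\`eme de Riemann pour les diviseurs th\^eta sur les espaces de modules de fibr\'es stables sur une courbe, Duke Math. J. 64 (1991).

\bibitem{LP} J.~Le Potier, Module des fibr\'es semi-stables et fonctions th\^eta, in: Moduli of Vector Bundles, Lecture Notes in Pure and Appl. Math. 179, Dekker, 1996.

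\bibitem{MS} S.~Mukai, F.~Sakai, Maximal subbundles of vector bundles on a curve, Manuscripta Math. 52 (1985).

\bibitem{Po} M.~Popa, Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves, Duke Math. J. 107 (2001).

\bibitem{PR} M.~Popa, M.~Roth, Stable maps and Quot schemes, Invent. Math. 152 (2003).

\bibitem{Ra} M.~Raynaud, Sections des fibr\'es vectoriels sur une courbe, Bull. Soc. Math. France 110 (1982).

\bibitem{Sc} A.~Schofield, General representations of quivers, Proc. London Math. Soc. 65 (1992).

\bibitem{Zh} X.~Zhang, Linear bounds for generalized theta functions, arXiv:2612.46892.

\end{thebibliography}

\end{document}
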